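\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate,cite,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title{Recognizing vertex-transitive CIS graphs is co-NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is CIS if each of its maximal cliques meets each of its maximal independent sets. Tao, Yang and Zang recently solved a problem of Chv\'atal by showing that recognizing CIS graphs is co-NP-complete. In this paper we prove that the problem remains co-NP-complete for vertex-transitive graphs, even if a transitive group of automorphisms and a partition of the vertex set into strong cliques are supplied. Hence vertex-transitive CIS graphs have no good characterization unless NP${}={}$co-NP. We also prove that every graph is an induced subgraph of a CIS Cayley graph. Both results use a new construction which merges the vertex orbits of a graph and preserves both the CIS property and its failure. Along the way we show that $3$-colourability is NP-complete for graphs whose automorphism group has a bounded number of orbits on edges.
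\end{abstract}

\section{Introduction}

A {\em clique} of a graph is a set of mutually adjacent vertices, and an {\em independent set} is a set of mutually non-adjacent vertices. The word {\em maximal} always refers to inclusion, and $\omega(\Gamma)$ and $\alpha(\Gamma)$ denote the largest sizes of a clique and of an independent set of a graph $\Gamma$. We call a clique {\em strong} if no maximal independent set is disjoint from it, and we define {\em strong independent sets} symmetrically. A graph is {\em CIS} if no maximal clique is disjoint from a maximal independent set. It is {\em localizable} \cite{YK} if its vertex set is a disjoint union of strong cliques, and {\em well-covered} if its maximal independent sets are of equal size.

In the 1990s Chv\'atal asked how difficult it is to recognize CIS graphs (see \cite{Zang,TYZ}). The problem was conjectured both to be polynomial \cite{ABG} and to be co-NP-complete. It was settled in 2026 by Tao, Yang and Zang \cite{TYZ}, who proved co-NP-completeness. The graphs in their reduction are not vertex-transitive, and the theorem leaves symmetric classes of graphs untouched, as Gurvich and Naumova \cite{GN} point out for circulants.

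Under symmetry the CIS property looks much more rigid. Extending a result of Boros, Gurvich and Milani\v c \cite{BGM} on circulants, Dobson, Hujdurovi\'c, Milani\v c and Verret \cite{DHMV} proved that a vertex-transitive graph $\Gamma$ is CIS exactly when $\Gamma$ and its complement are well-covered and $\alpha(\Gamma)\omega(\Gamma)=|V(\Gamma)|$. They classified the examples of valency at most $7$ and those with clique number at most $3$. They also found that all examples of order at most $32$ arise from five simple families by complements and lexicographic products. Hujdurovi\'c \cite{H} showed that one strong clique and one strong independent set already force a vertex-transitive graph to be CIS, and found a vertex-transitive CIS graph that is not localizable. These results suggest that vertex-transitive CIS graphs might have a structural description, or at least an efficient test. Well-coveredness, the clique number and the chromatic number are known to be hard for various classes of Cayley graphs \cite{BH,CGV,GR}. However, a reduction for the CIS property has to meet all three conditions of \cite{DHMV} at once.

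In this paper we prove that recognizing CIS graphs is co-NP-complete for vertex-transitive graphs, and even for localizable ones (see Theorem~\ref{thm:main}). Thus, unless NP${}={}$co-NP, no characterization of vertex-transitive CIS graphs can provide short certificates that are checkable in polynomial time. We also prove that the class has no forbidden induced subgraph: every graph is an induced subgraph of a CIS Cayley graph (see Theorem~\ref{thm:universal}).

The main tool is the amalgam construction of Section~\ref{sec:amalgam}, which turns suitable graphs with boundedly many orbits into vertex-transitive graphs of polynomial size (see Proposition~\ref{prop:two}). To apply it we need hard instances which are already highly symmetric. In Section~\ref{sec:orbits} we prove that $3$-colourability is NP-complete for graphs with a bounded number of orbits on arcs (see Theorem~\ref{thm:orbits}). In Section~\ref{sec:chamber} we pass to graphs with a single orbit on maximal cliques, and in Section~\ref{sec:main} we complete the reduction. Section~\ref{sec:problems} lists some open problems.

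Several ingredients have precedents. Lemma~\ref{lem:selector} is an abstract form of the reduction in \cite{TYZ}. The amalgam builds on the graphs of conflicting partial assignments of Feige et al.~\cite{FGLSS}, and the graphs $Q_n$ of \cite{DHMV} are its prototype. In Section~\ref{sec:orbits} the input is hidden in the right-hand sides of parity equations, in the spirit of Cai, F\"urer and Immerman \cite{CFI}, and the constraints are laid out on a network of the kind used by Polishchuk and Spielman \cite{PS}. The counting in Section~\ref{sec:chamber} is an instance of the delta-system method \cite{DEF}.

\section{Preliminaries}

Graphs are finite, simple and non-empty. We write $\overline{G}$ for the complement of $G$, $G[Q]$ for the subgraph induced by a vertex set $Q$, and $[n]$ for $\{1,\dots,n\}$. An {\em arc} is an ordered pair of adjacent vertices. Strong cliques and strong independent sets are maximal. A clique which is the closed neighbourhood of a vertex is {\em simplicial}, and such a clique is strong. To {\em substitute} a graph $G'$ for a vertex $v$ of $G$ is to replace $v$ by $G'$ and join every vertex of $G'$ to every former neighbour of $v$.

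\begin{lemma}\cite{ABG,BGM}\label{lem:subst}
The complement of a CIS graph is CIS. Substituting a CIS graph for a vertex of a CIS graph gives a CIS graph.
\end{lemma}

\begin{proposition}\cite[Proposition 3.6]{H}\label{prop:H}
If a vertex-transitive graph has both a strong clique and a strong independent set, then it is CIS.
\end{proposition}

In algorithms, a group is given by generating permutations, so its orbits on vertices and arcs can be found in polynomial time. {\em Bounded} means bounded by an absolute constant. For groups $H$ and $U$, the wreath product $H\wr U$ is $H^U\rtimes U$, where $U$ permutes the coordinates by left multiplication.

\begin{lemma}\label{lem:girth}
For every finite set $A$ there are a finite group $U$ and distinct elements $g_a\in U$ $(a\in A)$ such that the sets $D_f=\{fg_a\mid a\in A\}$, $f\in U$, have the following properties.
\begin{enumerate}[(i)]
\item If $f\ne f'$, then $|D_f\cap D_{f'}|\le 1$.
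\item Every pairwise intersecting family of these sets has a common element.
\end{enumerate}
\end{lemma}
\begin{proof}
Free groups are residually finite, so the free group on $\{g_a\mid a\in A\}$ has a finite quotient $U$ in which no non-empty reduced word of length at most $6$ is trivial. The incidence graph of the family $(D_f)_{f\in U}$ then has no $4$-cycle, which gives (i), and no $6$-cycle. Hence, if two different members meet in $x$, every member meeting both of them contains $x$. This gives (ii).
\end{proof}

In our algorithms $|A|$ will be bounded, so $U$ can be fixed in advance.

\section{Amalgams and vertex-transitive CIS graphs}\label{sec:amalgam}

In this section we introduce our main construction. Informally, we glue many copies of a graph $G$ so that each new vertex plays several roles, each of them in a different copy.

A {\em clique system} of $G$ is a family of maximal cliques $K_a(\xi)$, indexed by $a\in A$ and $\xi\in\Omega$ for finite sets $A$ and $\Omega$, whose union is $V(G)$. Repetitions are allowed. A group $H$ {\em acts on the system} if it acts on $G$ by automorphisms and on $\Omega$ in such a way that $hK_a(\xi)=K_a(h\xi)$.

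\begin{definition}\label{def:amalgam}
Given a clique system of $G$, take $U$ and $(g_a)_{a\in A}$ from Lemma~\ref{lem:girth}. A {\em block} is a pair $F=(f,w)$ with $f\in U$ and $w\in\Omega^U$. A {\em site over} $x\in U$ is a pair $(x,w')$ with $w'\in\Omega^{U\setminus\{x\}}$. For each $a\in A$, the block $F$ is {\em incident} with the site $c=(fg_a,\,w|_{U\setminus\{fg_a\}})$, and we put $K(F,c)=K_a(w(fg_a))$.

A vertex $u$ of the {\em amalgam} $\Gamma$ consists of a block $F$ and a choice of a vertex $u(c)\in K(F,c)$ for each site $c$ incident with $F$. We call $u(c)$ the {\em trace} of $u$ at $c$. Two vertices of $\Gamma$ are adjacent if there is a site at which both have traces and these traces are adjacent in $G$. The set of vertices with block $F$ is denoted by $V_F$.
\end{definition}

The amalgam has at most $|U|\,|\Omega|^{|U|}\,|V(G)|^{|A|}$ vertices. If $|A|$ is bounded, it can be constructed in polynomial time.

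\begin{lemma}\label{lem:sites}
Two distinct blocks share at most one site. If any two blocks of a family share a site, then all of them share a site. For every site $c$ and every $v\in V(G)$ there is a block $F$ incident with $c$ such that $v\in K(F,c)$.
\end{lemma}
\begin{proof}
A block has at most one site over each $x\in U$. If $(f,w)$ and $(f',w')$ share sites over $x\ne x'$, then $f=f'$ by Lemma~\ref{lem:girth}(i), and $w$ agrees with $w'$ both outside $x$ and outside $x'$. So the blocks are equal.

For the second claim it suffices to exclude three distinct blocks $(f_i,w_i)$ which pairwise share three distinct sites. These sites would lie over distinct elements $x_{12},x_{13},x_{23}$. By Lemma~\ref{lem:girth}(i) it is impossible that exactly two of the $f_i$ are equal, and by (i) and (ii) they are not all distinct. So $f_1=f_2=f_3$. Now $w_1$ and $w_2$ agree outside $x_{12}$, and both agree with $w_3$ at $x_{12}$. Hence $w_1=w_2$, a contradiction.

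For the last claim let $c=(x,w')$ and $v\in K_a(\xi)$. Take $f=xg_a^{-1}$ and extend $w'$ by $w(x)=\xi$.
\end{proof}

Two distinct vertices of $V_F$ have different traces in some clique $K(F,c)$, so $V_F$ is a clique. Together with Lemma~\ref{lem:sites}, this gives the following rule for distinct vertices $u,u'$ that both have a trace at $c$.
\begin{itemize}
\item[$(*)$] If $u(c)\ne u'(c)$, then $u$ and $u'$ are adjacent if and only if $u(c)$ and $u'(c)$ are adjacent. If $u(c)=u'(c)$, then $u$ and $u'$ are adjacent if and only if they have the same block.
\end{itemize}

Let $\sigma=(S_c)$ assign an independent set $S_c$ of $G$ to every site $c$. We write $S_\sigma$ for the set of vertices $u$ such that $u(c)\in S_c$ at every site where $u$ has a trace. This set is independent. If every $S_c$ meets every $K_a(\xi)$, then $S_\sigma$ contains exactly one vertex $u_F$ of each $V_F$.

\begin{theorem}\label{thm:amalgam}
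Let $\Gamma$ be the amalgam of a clique system of $G$.
\begin{enumerate}[(i)]
\item The sets $V_F$ are maximal cliques, and $G$ is isomorphic to an induced subgraph of $\Gamma$.
\item If every $S_c$ is a strong independent set of $G$, then $S_\sigma$ is a strong independent set of $\Gamma$.
\item If every $K_a(\xi)$ is strong, then every $V_F$ is strong, and so $\Gamma$ is localizable.
\item $\Gamma$ is CIS if and only if $G$ is CIS.
\item If $H$ acts on the system, then $H\wr U$ acts on $\Gamma$ by automorphisms. This action is vertex-transitive provided that, for each $a\in A$, the group $H$ is transitive on the pairs $(\xi,v)$ with $v\in K_a(\xi)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Suppose that $u\notin V_F$ is adjacent to all of $V_F$. The block of $u$ shares exactly one site $c$ with $F$, so $u(c)$ is adjacent to all of $K(F,c)$. This contradicts the maximality of $K(F,c)$. Next, fix a site $c$ and choose for every $v\in V(G)$ one vertex with trace $v$ at $c$. By $(*)$ these vertices induce a copy of $G$.

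(ii) Let $C$ be a maximal clique of $\Gamma$. By Lemma~\ref{lem:sites}, all vertices of $C$ have a trace at some site $c$, and by $(*)$ these traces form a clique of $G$. Extend it to a maximal clique, which contains a vertex $s\in S_c$. If some vertices of $C$ have trace $s$ at $c$, then by $(*)$ they have the same block, which we call $F$. Otherwise let $F$ be any block incident with $c$ such that $s\in K(F,c)$. In both cases $u_F(c)=s$, and by $(*)$ the vertex $u_F$ is equal or adjacent to every vertex of $C$. Hence $u_F\in C\cap S_\sigma$.

(iii) Let $S$ be a maximal independent set of $\Gamma$. Its traces at a site $c$ form an independent set of $G$, which we extend to a maximal independent set $S_c$. Then $S\subseteq S_\sigma$, so $S=S_\sigma$. If the cliques $K_a(\xi)$ are strong, then $S_\sigma$ meets every $V_F$.

(iv) We have just seen that every maximal independent set of $\Gamma$ has the form $S_\sigma$ with all $S_c$ maximal. If $G$ is CIS, then all $S_c$ are strong, so $\Gamma$ is CIS by (ii).

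Suppose now that a maximal clique $C$ and a maximal independent set $S$ of $G$ are disjoint. Fix a site $c$. For every $v\in C$ choose a block $F_v$ incident with $c$ such that $v\in K(F_v,c)$, and take all $u\in V_{F_v}$ with $u(c)=v$. By $(*)$ the chosen vertices form a clique, which we extend to a maximal clique $C'$.

We claim that every vertex of $C'$ has a trace at $c$, and that this trace lies in $C$. If all $F_v$ equal one block $F$, then $C=K(F,c)$ by the maximality of $C$, and $C'=V_F$ by (i). Otherwise the site shared by all blocks of $C'$ must be $c$. The traces of $C'$ at $c$ then form a clique containing $C$, and so equal to $C$. This proves the claim.

For every $s\in S$ choose one vertex with trace $s$ at $c$. By $(*)$ these vertices form an independent set $S'$. Every vertex of $C$ has a neighbour in $S$, so every vertex of $C'$ has a neighbour in $S'$. A maximal independent set containing $S'$ is therefore disjoint from $C'$.

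(v) An element $(h_x)\in H^U$ replaces each $w(x)$ by $h_xw(x)$ and applies $h_x$ to the traces at sites over $x$. An element $y\in U$ maps $(f,w)$ to $(yf,\,x\mapsto w(y^{-1}x))$ and keeps the traces. Both preserve incidence and adjacency.

Under the stated hypothesis $H$ is also transitive on $\Omega$. Given two vertices, we first use $U$ to make their elements $f$ equal. For $x=fg_a$ we then choose $h_x$ so as to match both $w(x)$ and the trace over $x$. For the remaining $x$ we choose $h_x$ so as to match $w(x)$.
\end{proof}

A single application of the construction gives our first result.

\begin{theorem}\label{thm:universal}
Every graph is an induced subgraph of a CIS Cayley graph.
\end{theorem}
\begin{proof}
Let $X$ be a graph and put $Z=V(X)\cup E(X)$. The vertices of $G$ are the functions $\varphi:T\to\FF_2$ with $\emptyset\ne T\subseteq Z$, two of them being adjacent if they disagree at some point. A maximal independent set of $G$ consists of all restrictions of one function on $Z$. It is a simplicial clique of $\overline G$, so $G$ is CIS.

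Orient the edges of $X$. For $v\in V(X)$ define $\varphi_v$ on $v$ and on the edges at $v$, with value $1$ exactly on the edges entering $v$. The functions $\varphi_v$ induce a copy of $X$ in $G$.

The functions with a given domain $T$ form a maximal clique $K_T$. These cliques form a clique system with $|\Omega|=1$. The group $\FF_2^Z$ acts on it by addition and is transitive on each $K_T$. By Theorem~\ref{thm:amalgam}, the amalgam $\Gamma$ is a vertex-transitive CIS graph containing $X$ as an induced subgraph. By a theorem of Sabidussi \cite{Sab}, substituting edgeless graphs of a suitable common order for all vertices of a vertex-transitive graph gives a Cayley graph. Applied to $\Gamma$, this gives a CIS graph by Lemma~\ref{lem:subst}.
\end{proof}

The cliques available in Section~\ref{sec:main} will not all have transitive stabilizers. We overcome this by forming a second amalgam, this time in the complement.

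\begin{proposition}\label{prop:two}
Let $H$ act on a clique system $K_1(\xi),K_2(\xi)$ $(\xi\in\Omega)$ of $G$ and on a finite set $\Lambda$. Let $S_b(\lambda)$ $(b\in B,\ \lambda\in\Lambda)$ be strong independent sets of $G$ with $hS_b(\lambda)=S_b(h\lambda)$. Suppose that
\begin{enumerate}[(a)]
\item $H$ is transitive on $\Omega\times\Lambda$;
\item for every $b\in B$, every vertex of every $K_1(\xi)$ lies in some $S_b(\lambda)$;
\item every vertex of $G$ lies in $S_b(\lambda)$ for some $b$ and $\lambda$.
\end{enumerate}
Then there is a localizable vertex-transitive graph $\Gamma$ which is CIS if and only if $G$ is CIS. If $|B|$ is bounded, then $\Gamma$, a transitive group of its automorphisms and a partition of $V(\Gamma)$ into strong cliques can be computed from these data in polynomial time.
\end{proposition}
\begin{proof}
Let $\Gamma_1$ be the amalgam of the given system, formed with the group $U$. For $b\in B$ and $\mu\in\Lambda^U$ let $R_b(\mu)$ be the set $S_\sigma$, where $S_c=S_b(\mu(x))$ for all sites $c$ over $x$. By Theorem~\ref{thm:amalgam}(ii), it is a strong independent set of $\Gamma_1$.

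Consider a vertex of $\Gamma_1$ with block $(f,w)$, and let $v_1$ and $v_2$ be its traces over $fg_1$ and $fg_2$. By (c) we can choose $b$ and $\mu(fg_2)$ with $v_2\in S_b(\mu(fg_2))$. By (b) we can then choose $\mu(fg_1)$ with $v_1\in S_b(\mu(fg_1))$. So the sets $R_b(\mu)$ cover $V(\Gamma_1)$. They therefore form a clique system of $\overline{\Gamma_1}$ consisting of strong cliques, and $H\wr U$ acts on this system.

Fix $b$. The set $R_b(\mu)$ has exactly one vertex in each block, so the pairs $(\mu,u)$ with $u\in R_b(\mu)$ correspond equivariantly to the triples $(f,w,\mu)\in U\times\Omega^U\times\Lambda^U$. By (a), the group $H\wr U$ is transitive on these triples. Let $\Gamma$ be the amalgam of this system of $\overline{\Gamma_1}$. All assertions now follow from parts (iii), (iv) and (v) of Theorem~\ref{thm:amalgam}.
\end{proof}

\section{Colouring graphs with few orbits}\label{sec:orbits}

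In this section we show that a bounded number of orbits is enough to encode an arbitrary instance of $3$-colourability.

\begin{theorem}\label{thm:orbits}
There is a polynomial-time algorithm which, given a graph $D$, computes a graph $D'$ and a group $H\le\Aut(D')$ with a bounded number of orbits on vertices and on arcs, such that $D'$ is $3$-colourable if and only if $D$ is.
\end{theorem}

We shall store $D$ in a multilinear form $P$. Translations change $P$ only by terms of lower order, and the constraints below absorb such terms.

Let $m$ be the least odd prime with $2^m-2\ge m|V(D)|$. By Bertrand's postulate, $2^m$ is polynomial in $|V(D)|$. We index coordinates by $\ZZ_m$ and denote the cyclic shift by $\rho$. Every non-constant word in $\{0,1\}^m$ has $m$ distinct shifts. Place a copy of $D$ on non-constant words from distinct orbits of $\langle\rho\rangle$ and take all shifts of this copy. We get a $\rho$-invariant graph $D_1$ on $\{0,1\}^m$, which consists of $m$ disjoint copies of $D$ and some isolated vertices.

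Let $\Sigma=\FF_2^4$ have basis $b_{00},b_{01},b_{10},b_{11}$. For $u,v\in\{0,1\}^m$ put $b(u,v)=(b_{u_iv_i})_{i}\in\Sigma^m$. Let $P:\Sigma^m\to\FF_2$ be the multilinear form such that $P(b(u,v))=1$ exactly when $u$ and $v$ are adjacent in $D_1$. Then $P(\rho x)=P(x)$. Call a function $\Sigma^m\to\FF_2$ {\em degenerate} if it has the form $\sum_i\gamma_i$, where $\gamma_i$ does not depend on the $i$-th coordinate.

\begin{lemma}\label{lem:degenerate}
For every $a\in\Sigma^m$, the function $x\mapsto P(x+a)+P(x)$ is degenerate. If $o\in\Sigma^m$ and a degenerate function $h$ vanishes whenever $x_i=o_i$ for some $i$, then $h=0$.
\end{lemma}
\begin{proof}
Expand $P(x+a)$ by multilinearity. Every term other than $P(x)$ is independent of some coordinate of $x$. For the second claim, let $x^I$ be obtained from $x$ by replacing $x_i$ with $o_i$ for all $i\in I$. The sum $\sum_{I\subseteq\ZZ_m}h(x^I)$ equals $h(x)$. It also equals $0$, since the contributions of $\gamma_i$ cancel in pairs.
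\end{proof}

We now define a system of constraints. For $x\in\Sigma^m$ and $i\in\ZZ_m$ let $\ell(x,i)$ be the {\em line} formed by the $16$ points that agree with $x$ outside coordinate $i$. The variables are
$$
o_i\in\Sigma,\qquad p(x),\,p'(x)\in[3],\qquad e(x),\ t(x,i),\ y(x,i),\ g(\ell)\in\FF_2,
$$
where $x$ ranges over $\Sigma^m$, $i$ over $\ZZ_m$, and $\ell$ over the lines. There is one constraint for each pair $(x,i)$. With $s=x_i-o_i$, it is the conjunction of the following conditions.
\begin{itemize}
\item[(C1)] $t(x,i)+t(x,i+1)+g(\ell(x,i))+e(x)=P(x)$.
\item[(C2)] If $s=0$, then $e(x)=0$.
\item[(C3)] If $s=b_{\beta\delta}$, then $p(x)=p(x')$ and $p'(x)=p'(x'')$, where $x'$ and $x''$ are the points of $\ell(x,i)$ with $x'_i=o_i+b_{\beta,1-\delta}$ and $x''_i=o_i+b_{1-\beta,\delta}$.
\item[(C4)] $y(x,i)\ne y(x,i+1)$ holds in each of the following two cases:
\begin{itemize}
\item $p(x)=p'(x)$, $e(x)=1$ and $s$ is a basis vector;
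\item $p(x)\ne p'(x)$ and $s\in\{b_{00},b_{11}\}$.
\end{itemize}
\end{itemize}
Counting $p$ and $p'$ at all points of $\ell(x,i)$, each constraint involves $39$ variables.

\begin{lemma}\label{lem:csp}
The system has a solution if and only if $D$ is $3$-colourable.
\end{lemma}
\begin{proof}
Since $m$ is odd, for a given $x$ the values $y(x,i)$ can be chosen to satisfy (C4) if and only if there is an $i$ for which neither of its two cases occurs.

Consider a solution and put $o=(o_i)$. Summing (C1) over $i$ shows that $e+P$ is degenerate, again because $m$ is odd. By Lemma~\ref{lem:degenerate}, the function $e(x)+P(x-o)$ is degenerate. By (C2) and multilinearity, it vanishes whenever some $x_i=o_i$. Hence $e(x)=P(x-o)$ for all $x$. By (C3) there are functions $\phi,\phi':\{0,1\}^m\to[3]$ with
$$
p(o+b(u,v))=\phi(u)\quad\text{and}\quad p'(o+b(u,v))=\phi'(v).
$$
Condition (C4) at $x=o+b(u,u)$ gives $\phi(u)=\phi'(u)$. If $u$ and $v$ are adjacent in $D_1$, then (C4) at $x=o+b(u,v)$ gives $\phi(u)\ne\phi'(v)$. So $\phi$ is a proper colouring of $D_1$.

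Conversely, let $\phi$ be a proper $3$-colouring of $D_1$. Set all $o_i$, $t(x,i)$ and $g(\ell)$ to zero and put $e=P$. Put $p(b(u,v))=\phi(u)$ and $p'(b(u,v))=\phi(v)$, and let $p(x)=p'(x)=1$ at all other points. Then (C1), (C2) and (C3) hold. It remains to find, for each $x$, an index $i$ at which neither case of (C4) occurs. If some $x_i$ is not a basis vector, take this $i$. If $x=b(u,v)$ and $\phi(u)=\phi(v)$, then $e(x)=0$ and any $i$ will do. If $x=b(u,v)$ and $\phi(u)\ne\phi(v)$, take $i$ with $u_i\ne v_i$.
\end{proof}

A {\em symmetry} of the system is a permutation of the variables, together with a bijection from the values of each variable to those of its image, which maps every constraint onto a constraint.

\begin{lemma}\label{lem:symmetry}
A group of symmetries which is transitive on the constraints can be computed in polynomial time.
\end{lemma}
\begin{proof}
As $P$ is $\rho$-invariant, the map $(x,i)\mapsto(\rho x,i+1)$ induces a symmetry. It remains to lift every translation $x\mapsto x+a$. Put $\Delta(x)=P(x+a)+P(x)$, and write $\Delta=\sum_i\gamma_i$ by expanding as in Lemma~\ref{lem:degenerate}. Since $m$ is odd, we have $\sum_i(\gamma_i(x)+\Delta(x))=0$. So we can choose $\tau(x,i)\in\FF_2$ with
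$$
\tau(x,i)+\tau(x,i+1)=\gamma_i(x)+\Delta(x)\qquad\text{for all $x$ and $i$}.
$$
Move each variable indexed by a point or a line along the translation. In doing so, add $\tau(x,i)$ to the value of $t(x,i)$, and add $\gamma_i(x)$ to the value of $g(\ell(x,i))$. The latter is well defined because $\gamma_i$ is constant on $\ell(x,i)$. Finally add $a_i$ to the value of $o_i$. Both sides of (C1) change by $\Delta(x)$, while $s$ and the values of $e,p,p',y$ do not change. Hence the constraint $(x,i)$ is mapped onto the constraint $(x+a,i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbits}]
Introduce a Boolean variable for each pair consisting of a variable of the system and one of its values. For every constraint, write a clause for each of its variables, saying that this variable has at least one value. Write also a clause excluding each assignment to its $39$ variables that violates it. Include every clause in all possible orders of its literals. The resulting formula is satisfiable if and only if the system has a solution. The group $H$ of Lemma~\ref{lem:symmetry} permutes the Boolean variables and the ordered clauses. Each constraint gives boundedly many ordered clauses of bounded length, so $H$ has boundedly many orbits on them.

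We now apply the standard reduction to $3$-colourability (cf.~\cite{GJS}). Start with a triangle $\mathsf{T},\mathsf{F},\mathsf{N}$. For each Boolean variable add its two literals, forming a triangle with $\mathsf N$. For each ordered clause $(z_1,\dots,z_k)$ put $d_1=z_1$, and for $i=2,\dots,k$ add a new triangle $a_i,a'_i,d_i$ together with the edges $a_id_{i-1}$, $a'_iz_i$ and $d_i\mathsf N$. Finally join $d_k$ to $\mathsf F$. In a $3$-colouring, $d_i$ must get the colour of $\mathsf F$ if both $d_{i-1}$ and $z_i$ do, and otherwise it can be given the colour of $\mathsf T$. So the resulting graph $D'$ is $3$-colourable if and only if the formula is satisfiable.

The group $H$ acts on $D'$, fixing $\mathsf T$, $\mathsf F$ and $\mathsf N$. Every vertex and every arc lies in the subgraph spanned by these three vertices, the gadget of one ordered clause, the literals of that clause and their negations. These subgraphs have bounded size and fall into boundedly many orbits. The theorem now follows from Lemma~\ref{lem:csp}.
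\end{proof}

\section{Independent sets in chamber-transitive graphs}\label{sec:chamber}

Let $Y$ be a graph whose vertex set is partitioned into independent sets $T_1,\dots,T_r$, and let $H\le\Aut(Y)$ preserve each $T_k$. We call the maximal cliques of $Y$ {\em chambers}. We say that $(Y,H)$ is {\em chamber-transitive} if every chamber meets every $T_k$ and $H$ is transitive on the chambers. The goal of this section is the following result.

\begin{theorem}\label{thm:chamber}
Given a graph $D$, one can compute in polynomial time a chamber-transitive pair $(Y,H)$ with a bounded number $r\ge2$ of parts $T_k$, each of size at least $2$, and integers $1\le n_k\le|T_k|$ with the following property. The graph $D$ is $3$-colourable if and only if $Y$ has an independent set $S$ with $|S\cap T_k|\ge n_k$ for all $k$.
\end{theorem}

We first separate the arc orbits of the graph given by Theorem~\ref{thm:orbits}.

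\begin{lemma}\label{lem:typed}
Given $D$, one can compute in polynomial time a triangle-free graph $Y_0$, a group $H_0\le\Aut(Y_0)$ with a bounded number $r\ge 2$ of vertex orbits $V_1,\dots,V_r$, and integers $1\le q_k\le|V_k|$ such that
\begin{enumerate}[(i)]
\item each $V_k$ is independent, and $V_r$ consists of one isolated vertex;
\item the edges between any two orbits $V_k$ and $V_l$ form at most one orbit;
\item $D$ is $3$-colourable if and only if $Y_0$ has an independent set with at least $q_k$ vertices in each $V_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $D'$ and $H$ from Theorem~\ref{thm:orbits}. The group $H_0=H\times\ZZ_3$ acts on the Cartesian product $D''=D'\,\square\,K_3$ with boundedly many orbits on vertices and arcs. Moreover, $D'$ is $3$-colourable if and only if $D''$ has an independent set containing at least one third of each vertex orbit.

For every vertex orbit $O$ of $D''$ take two copies $A_O$ and $W_O$ of $O$, joined by the natural perfect matching. For every arc orbit $e\subseteq O\times O'$ take a copy $A_e$ of $O'$, joined to $W_{O'}$ by the natural perfect matching. Join $u\in A_O$ to $v\in A_e$ whenever $(u,v)\in e$. Adding one isolated vertex gives $Y_0$, and (i) and (ii) are clear. A triangle would consist of three copies of one vertex $v$ with $(v,v)\in e$, so $Y_0$ is triangle-free.

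We demand one third of each $A_O$ and $A_e$, two thirds of each $W_O$, and the isolated vertex. Let $S$ be an independent set meeting these demands. Because of the matchings, $S\cap A_{O'}$ and $S\cap A_e$ are both copies of $W_{O'}\setminus S$ whenever the arcs of $e$ end in $O'$. Hence the sets $S\cap A_O$ together form an independent set of $D''$ containing a third of each orbit. Conversely, given such a set in $D''$, take its copies in all $A_O$ and $A_e$, the copies of its complement in all $W_O$, and the isolated vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chamber}]
We use the data of Lemma~\ref{lem:typed}. Call $k$ and $l$ {\em linked} if $Y_0$ has an edge between $V_k$ and $V_l$. Let $N=r^3\max_k|V_k|$, and let $T_k$ be the set of all maps from $r$-element subsets of $[N]$ to $V_k$. For $k\ne l$, a map $a\in T_k$ is adjacent in $Y$ to a map $b\in T_l$ if one of the following holds:
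\begin{itemize}
\item $k$ and $l$ are not linked, and the domains of $a$ and $b$ are disjoint;
\item $k$ and $l$ are linked, the domains share exactly one point $i$, and $a(i)$ is adjacent to $b(i)$ in $Y_0$.
\end{itemize}
The group $H=H_0^N\rtimes\Sym(N)$ acts naturally on $Y$.

We first prove chamber-transitivity. Since $Y_0$ is triangle-free, no point of $[N]$ lies in the domains of three members of a clique. Suppose that a clique misses $T_k$. Each of its members shares at most $r-2$ points with the others, and so has a point that lies in no other domain. For each member $b\in T_l$ with $l$ linked to $k$, choose such a point $i$ and let $a(i)\in V_k$ be a neighbour of $b(i)$. This neighbour exists because $V_l$ is an orbit. Complete $a$ to an element of $T_k$ using points outside all the domains, which is possible as $N\ge r^2$. Then $a$ extends the clique. So every chamber meets every $T_k$.

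A chamber thus uses one point for each linked pair $\{k,l\}$, and this point carries an edge between $V_k$ and $V_l$. For each $k$ it also uses a fixed number of further points, each carrying a vertex of $V_k$. Given two chambers, we match their points using $\Sym(N)$. We then match the values using $H_0^N$, by Lemma~\ref{lem:typed}(ii). Hence $(Y,H)$ is chamber-transitive.

For $i\in[N]$ and $v\in V_k$, say that $a\in T_k$ {\em contains} $(i,v)$ if $a(i)=v$. The number of such maps $a$ is $M_k=\binom{N-1}{r-1}|V_k|^{r-1}$. Put $n_k=q_kM_k$. If $S_0$ is an independent set as in Lemma~\ref{lem:typed}(iii), then the maps containing $(1,v)$ for some $v\in S_0$ form an independent set of $Y$ with at least $n_k$ vertices in each $T_k$.

Conversely, let $S$ be an independent set of $Y$ with $|S\cap T_k|\ge n_k$ for all $k$. Call a pair $(i,v)\in[N]\times V_k$ {\em heavy of type $k$} if, for every $L\subseteq[N]\setminus\{i\}$ with $|L|\le r$, some member of $S$ contains $(i,v)$ and has domain disjoint from $L$. A pair in $[N]\times V_k$ which is not heavy is contained in at most
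$$
r\binom{N-2}{r-2}|V_k|^{r-1}=\frac{r(r-1)}{N-1}\,M_k
$$
members of $S$.

Fix $k$. Since $r$ is linked to no index, there is a map $b\in S\cap T_l$ with $l\ne k$ not linked to $k$. The domain of every member of $S\cap T_k$ meets the domain of $b$. So every such member contains one of $r|V_k|$ fixed pairs. The number of members of $S\cap T_k$ containing no heavy pair is therefore at most
$$
\frac{r^2(r-1)|V_k|}{N-1}\,M_k<M_k.
$$
As $|S\cap T_k|\ge q_kM_k$, there are at least $q_k$ heavy pairs of type $k$.

Let $(i,v)$ and $(i',v')$ be heavy pairs of different types $k$ and $l$. Choose $a\in S$ containing $(i,v)$, with domain avoiding $\{i'\}\setminus\{i\}$. Then choose $b\in S$ containing $(i',v')$, with domain avoiding all points other than $i'$ in the domain of $a$. The two domains meet exactly in $\{i\}\cap\{i'\}$, and $a$ is not adjacent to $b$. It follows that $i=i'$ if $k$ and $l$ are not linked. Applying this with $l=r$, we see that all heavy pairs have the same first entry. For linked $k$ and $l$ it now follows that $v$ and $v'$ are not adjacent. So the second entries of the heavy pairs form an independent set of $Y_0$ with at least $q_k$ vertices in each $V_k$.
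\end{proof}

\section{Recognition of vertex-transitive CIS graphs}\label{sec:main}

We can now state the main result of the paper.

\begin{theorem}\label{thm:main}
Deciding whether a vertex-transitive graph is CIS is co-NP-complete. The problem remains co-NP-hard when the graph is given together with generators of a vertex-transitive group of automorphisms and a partition of its vertex set into strong cliques.
\end{theorem}

The proof needs one more lemma. In the reduction of \cite{TYZ}, which it generalizes, $X$ is essentially a perfect matching on the literals of a formula and $Q_j$ omits the literals of the $j$-th clause.

\begin{lemma}\label{lem:selector}
Let $X$ be a graph, and let $Q_j$ $(j\in J)$ be non-empty sets with union $V(X)$ such that every $X[Q_j]$ is CIS. Form $G$ from $X$ by adding a vertex $(j,p)$ for all $j\in J$ and $p\in Q_j$, with the following adjacencies:
\begin{itemize}
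\item $(j,p)$ is adjacent to $p'\in V(X)$ if $p'\notin Q_j$ or $pp'\in E(X)$;
\item $(j,p)$ is adjacent to $(j',p')$ if $j\ne j'$ or $pp'\in E(X)$.
\end{itemize}
Then the following hold.
\begin{enumerate}[(i)]
\item If $I$ is a maximal independent set of $X[Q_j]$, then $I^j=I\cup(\{j\}\times I)$ is a strong independent set of $G$.
\item If $C_j$ is a maximal clique of $X[Q_j]$ for each $j$, then $\bigcup_j\{j\}\times C_j$ is a maximal clique of $G$.
\item $G$ is CIS if and only if every independent set of $X$ is contained in some $Q_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $P_j=Q_j\cup(\{j\}\times Q_j)$ and project $P_j$ onto $Q_j$ by $p\mapsto p$ and $(j,p)\mapsto p$. Two vertices of $P_j$ are adjacent if and only if their projections are adjacent. Moreover, every vertex $(j,p)$ is adjacent to all vertices outside $P_j$.

(i) The set $I^j$ is independent. Let $C$ be a maximal clique of $G$. The projection of $C\cap P_j$ is a (possibly empty) clique of $X[Q_j]$. Extend it to a maximal clique of $X[Q_j]$, which contains a vertex $p\in I$. If $p$ is not in the projection, then $(j,p)$ is outside $C$ and adjacent to all of $C$, which is impossible. So $C$ contains $p$ or $(j,p)$.

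(ii) The set is a clique. Any other vertex lies in some $P_j$, and it is not adjacent to all of $\{j\}\times C_j$ because $C_j$ is maximal.

(iii) Suppose that every independent set of $X$ lies in some $Q_j$. Then every maximal independent set $S$ of $G$ lies in some $P_j$, whether or not it contains one of the new vertices. Its projection extends to a maximal independent set $I$ of $X[Q_j]$. So $S=I^j$, which is strong by (i).

Otherwise some maximal independent set of $X$ lies in no $Q_j$. It contains a neighbour of every new vertex, so it is maximal in $G$. It is disjoint from the maximal cliques described in (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A disjoint pair of a maximal clique and a maximal independent set certifies that a graph is not CIS, so the problem is in co-NP. Since $3$-colourability is NP-complete \cite{GJS}, it suffices to construct from a graph $D$, in polynomial time, a graph as in the statement which is CIS if and only if $D$ is not $3$-colourable.

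Take $Y$, $H$, $T_1,\dots,T_r$ and $n_1,\dots,n_r$ from Theorem~\ref{thm:chamber}. Form $Y^+$ by adding, for each chamber, a new vertex adjacent to exactly the vertices of that chamber. Let $T_0$ be the set of new vertices. Every maximal clique of $Y^+$ is simplicial and has one vertex in each of $T_0,\dots,T_r$. In particular, $Y^+$ is CIS. The group $H$ acts on $Y^+$ and is transitive on the set $Z$ of its maximal cliques.

\medskip\noindent{\bf The graph $X$ and the sets $Q_j$.}
Take $U$ and $g_0,\dots,g_r$ from Lemma~\ref{lem:girth}. For $l\in[r]$ put
$$
m_l=n_l\prod_{0\le k\le r,\ k\ne l}|T_k|\ \ge 2 .
$$
The vertices of $X$ are the triples $(f,v,c)$ with $f\in U$, $v\in T_0\times\dots\times T_r$ and $c\in[m_1]\times\dots\times[m_r]$. At the element $x=fg_k$ of $D_f$, such a vertex has {\em role} $k$ and {\em trace} $v_k$. Distinct vertices $(f,v,c)$ and $(f',v',c')$ are {\em non-adjacent} exactly in the following two cases:
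\begin{itemize}
\item $f=f'$ and $v\ne v'$;
\item $f\ne f'$, the sets $D_f$ and $D_{f'}$ share an element $x$, and the two traces at $x$ are non-adjacent in $Y^+$.
\end{itemize}
Let $J$ be the set of triples $j=(x,l,i)$ with $x\in U$, $l\in[r]$ and $i\in[m_l]$. Let $Q_j$ consist of all vertices that have a trace at $x$, except those that have role $l$ at $x$ and satisfy $c_l=i$. The sets $Q_j$ cover $V(X)$.

By Lemma~\ref{lem:girth}(i), two vertices with distinct traces at $x$ are adjacent if and only if these traces are adjacent. The vertices of $Q_j$ with a given trace at $x$ all have the same $f$. They induce a non-empty disjoint union of complete graphs, one for each possible $v$. So $X[Q_j]$ is obtained from $Y^+$ by substituting disjoint unions of complete graphs, and it is CIS by Lemma~\ref{lem:subst}. Let $G$ be the graph of Lemma~\ref{lem:selector}.

\medskip\noindent{\bf $G$ is CIS if and only if $D$ is not $3$-colourable.}
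By Lemma~\ref{lem:selector}(iii) and Theorem~\ref{thm:chamber}, we must show that $X$ has an independent set contained in no $Q_j$ if and only if $Y$ has an independent set $S$ with $|S\cap T_l|\ge n_l$ for all $l\in[r]$.

Given $S$, fix $x\in U$. For each $l\in[r]$ there are at least $m_l$ pairs $(xg_l^{-1},v)$ with $v_l\in S$. Complete each of them to one vertex of $X$, in such a way that $c_l$ takes all values in $[m_l]$. Over all $l$, the vertices obtained form an independent set which lies in no $Q_{(x,l,i)}$. It involves at least two elements $f$, so by Lemma~\ref{lem:girth}(i) it also lies in no $Q_{(x',l,i)}$ with $x'\ne x$.

Conversely, let $I$ be an independent set of $X$ contained in no $Q_j$. The sets $D_f$ of its vertices pairwise intersect, so they have a common element $x$. The traces of $I$ at $x$ form an independent set of $Y^+$. Let $l\in[r]$. As $I\not\subseteq Q_{(x,l,i)}$ for every $i\in[m_l]$, at least $m_l$ vertices of $I$ have role $l$ at $x$. These vertices have the same $f$, and therefore pairwise distinct $v$. By the choice of $m_l$, they have at least $n_l$ distinct traces in $T_l$, as required.

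\medskip
It remains to verify the hypotheses of Proposition~\ref{prop:two} for $G$.

\medskip\noindent{\bf The cliques.}
Let $\Omega=Z^U$. For $\xi\in\Omega$ and $f\in U$ there is exactly one $v$ such that $v_k\in\xi(fg_k)$ for all $k$, and we denote it by $v(\xi,f)$. Put
$$
K_1(\xi)=\{(f,v,c)\in V(X)\mid v=v(\xi,f)\},\qquad
K_2(\xi)=\bigcup_{j\in J}\{j\}\times\bigl(K_1(\xi)\cap Q_j\bigr).
$$
The traces of $K_1(\xi)$ at $x$ lie in the clique $\xi(x)$, so $K_1(\xi)$ is a clique of $X$. For every vertex $p=(f,v,c)$ of $X$, the vertex $(f,v(\xi,f),c)$ belongs to $K_1(\xi)$, is not adjacent to $p$, and lies in the same sets $Q_j$ as $p$. Hence $K_1(\xi)$ is a maximal clique of $G$, and $K_1(\xi)\cap Q_j$ is a maximal clique of $X[Q_j]$. By Lemma~\ref{lem:selector}(ii), $K_2(\xi)$ is a maximal clique of $G$. Since the elements $fg_k$ are distinct, every vertex of $X$ lies in some $K_1(\xi)$. So these cliques form a clique system of $G$.

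\medskip\noindent{\bf The independent sets.}
For fixed $f$ and $c$, let $I(f,c)$ be the set of all vertices $(f,v,c)$. It is independent, and we claim that it is maximal in $X$. Let $(f',v',c')$ be any other vertex. If $f'=f$, then it is adjacent to $(f,v',c)$. If $D_f\cap D_{f'}=\emptyset$, then it is adjacent to all of $I(f,c)$. If $f'\ne f$ and $fg_k\in D_{f'}$, then its trace at $fg_k$ lies outside $T_k$, and so has a neighbour in $T_k$. This gives a neighbour in $I(f,c)$ and proves the claim.

Let $\Lambda$ be the set of triples $\lambda=(f,c,c')$ with $f\in U$, $c,c'\in\prod_l[m_l]$ and $c_l\ne c'_l$ for all $l$. Let $B$ be the set of triples $b=(k,l,\varepsilon)$ with $0\le k\le r$, $l\in[r]$ and $\varepsilon\in\{0,1\}$, excluding those with $k=l$ and $\varepsilon=0$. Given $b$ and $\lambda$, put
$$
j=\begin{cases}(fg_k,\,l,\,c_l)&\text{if }\varepsilon=0,\\ (fg_k,\,l,\,c'_l)&\text{if }\varepsilon=1,\end{cases}
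\qquad S_b(\lambda)=I(f,c)^j .
$$
Here $I(f,c)\subseteq Q_j$, so $S_b(\lambda)$ is a strong independent set by Lemma~\ref{lem:selector}(i).

Condition (b) holds because $(f,v,c)\in S_b(f,c,c')$ for all $b$ and $c'$. For condition (c), consider a vertex $(j,(f,v,c))$ with $j=(fg_k,l,i)$. If $i=c_l$, then $k\ne l$, and we take $\varepsilon=0$. If $i\ne c_l$, we take $\varepsilon=1$ and choose $c'$ with $c'_l=i$.

\medskip\noindent{\bf The group.}
Let $H^*=(H\wr U)\times\prod_l\Sym(m_l)$. It acts on $X$ as follows. An element $(h_x)\in H^U$ applies $h_x$ to all traces at $x$, the group $U$ multiplies $f$ on the left, and $\Sym(m_l)$ acts on $c_l$. This action permutes the sets $Q_j$, with $U$ acting on $x$ and $\Sym(m_l)$ on $i$, so it extends to $G$. The group $H^*$ also acts on $\Omega=Z^U$ through $H\wr U$, and on $\Lambda$ through $U\times\prod_l\Sym(m_l)$. The sets $K_1(\xi)$, $K_2(\xi)$ and $S_b(\lambda)$ are equivariant under these actions. The action on $\Lambda$ is transitive, and the subgroup $H^U$ fixes $\Lambda$ pointwise and is transitive on $\Omega$. This gives condition (a).

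\medskip
Since $r$ is bounded, so are $|U|$ and $|B|$, and all the objects above can be computed in polynomial time. Proposition~\ref{prop:two} now yields the required graph.
\end{proof}

By Proposition~\ref{prop:H}, the CIS property of a vertex-transitive graph can be tested on one maximal clique and one maximal independent set. We conclude this section by noting that each of these two tests is hard, even when the other is known to succeed.

\begin{corollary}
For vertex-transitive graphs that have a strong independent set, it is co-NP-hard to decide whether a given clique is strong, and also whether a strong clique exists. The same holds with the roles of cliques and independent sets exchanged.
\end{corollary}
\begin{proof}
Let $\Gamma$ be the complement of a graph constructed in the proof of Theorem~\ref{thm:main}, and let $C$ be any maximal clique of $\Gamma$. The graph $\Gamma$ has a strong independent set. If $\Gamma$ is CIS, then $C$ is strong. If it is not, then by Proposition~\ref{prop:H} it has no strong clique at all. The last assertion follows by taking complements.
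\end{proof}

\section{Some open problems}\label{sec:problems}

The groups used in Theorem~\ref{thm:main} have superpolynomial order. The passage to a Cayley graph in the proof of Theorem~\ref{thm:universal} multiplies the number of vertices by the order of a vertex stabilizer, so it cannot be used in our reduction.

\begin{problem}
Is it co-NP-complete to decide whether a Cayley graph is CIS?
\end{problem}

Our amalgams are built on a system of blocks, and so they say nothing about primitive groups. The only vertex-primitive CIS graphs that we know are the complete graphs, the graphs $L(K_{n,n})$ for $n\ge 3$, the generalized Johnson graph $J(7,3,1)$ studied in \cite{H}, and their complements. A classification may still be possible in this case.

\begin{problem}
Are there any other vertex-primitive CIS graphs?
\end{problem}

Finally, we made no attempt to reduce the number of orbits in Theorem~\ref{thm:orbits}.

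\begin{problem}
Is $3$-colourability NP-complete for edge-transitive graphs?
\end{problem}

\end{document}
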